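\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\e}{\mathrm{e}}

\title{A short proof of the monotonicity criterion for\\ biased random walk on dynamical percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Andres, Gantert, Schmid and Sousi showed that the speed of the biased random walk on dynamical percolation on $\Z^d$, $d\ge2$, is eventually strictly increasing in the bias if $\mu^2>p(1-p)$, and eventually strictly decreasing if $\mu^2<p(1-p)$. We give a short self-contained proof. The criterion is read off from one linear equation for the stationary probability that the edge in front of the walker is open. We also locate the bias at which monotonicity sets in. It is bounded uniformly in $p$ in the increasing regime, and it diverges logarithmically as the critical curve is approached from the decreasing regime.
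\end{abstract}

\section{Introduction}

This paper gives a short proof of the main result of Andres, Gantert, Schmid and Sousi~\cite{AGSS}, which concerns the following model.

Let $d\geq2$, $\mu>0$ and $p\in(0,1)$. At time $0$ every edge of $\Z^d$ is \textbf{open} (state $1$) with probability $p$ and \textbf{closed} (state $0$) otherwise. Its state is then resampled from the same law at rate $\mu$, and different edges are independent. A walker $(X_t)_{t\ge0}$ starts at the origin and makes \textbf{attempts} at the times of a Poisson process of rate $1$. At each attempt it draws an independent direction $u\in\{\pm\e_1,\dots,\pm\e_d\}$ with probability $e^{\lambda u\cdot\e_1}/Z_\lambda$, where $\lambda>0$ is the bias and
\[
Z_\lambda=e^\lambda+e^{-\lambda}+2d-2 .
\]
It \textbf{examines} the adjacent edge in direction $u$ and crosses it if it is open. Almost surely $X_t/t\to v(\lambda)\e_1$ for a deterministic \textbf{speed} $v(\lambda)$; we reprove this in Proposition~\ref{pro:LLN}.

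Throughout, we write
\[
\Delta=\mu^2-p(1-p).
\]
Constants $C$, and those implicit in $\cO(\cdot)$, depend only on $\mu$ and $d$.

\begin{theorem}[Monotonicity of the speed, {\cite[Theorem 1.3]{AGSS}}]\label{thm:main}
For $d\ge2$, $\mu>0$ and $p\in(0,1)$, the speed is a smooth function of $\lambda>0$ and
\begin{equation}\label{eq:main}
v'(\lambda)=p\,e^{-\lambda}\left(\frac{(2d-2)\,\Delta}{(1-p+\mu)^2}+\cO(e^{-\lambda})\right).
\end{equation}
In particular, $v$ is eventually strictly increasing if $\mu^2>p(1-p)$, and eventually strictly decreasing if $\mu^2<p(1-p)$.
\end{theorem}

In~\cite{AGSS} the threshold implicit in the word ``eventually'' is written $\lambda_0(\mu,d)$. The second theorem says to what extent it can be chosen independently of $p$.

\begin{theorem}[The threshold]\label{thm:threshold}
For $d\ge2$ and $\mu>0$ there is $\lambda_0=\lambda_0(\mu,d)$ with the following properties for every $p\in(0,1)$.
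\begin{itemize}
\item[\rm(1)] If $\Delta\ge0$, then $v'(\lambda)>0$ for all $\lambda\ge\lambda_0$.
\item[\rm(2)] If $\Delta<0$, then $v'(\lambda)<0$ for all $\lambda\ge\lambda_0+\log(1/|\Delta|)$.
\item[\rm(3)] If $\Delta<0$, then $v'(\lambda)>0$ whenever $\lambda_0\le\lambda\le\log(\mu^2/|\Delta|)$.
\end{itemize}
\end{theorem}

\begin{remark}
By (1), the increasing half of \cite[Theorem 1.3]{AGSS} holds with a threshold that does not depend on $p$. In the decreasing half the threshold must be allowed to depend on $p$. Indeed, that half is vacuous for $\mu\ge1/2$. For $\mu<1/2$ we can vary $p$ so that $\Delta\uparrow0$, and then (3) rules out a common threshold. By (3), the threshold in (2) is optimal up to an additive constant.
\end{remark}

\subsection{Related work}

Random walk on dynamical percolation goes back to Peres, Stauffer and Steif~\cite{PSS}, and the biased model to~\cite{AGSS}. The proof of Theorem~\ref{thm:main} in~\cite[Section 4]{AGSS} first analyses the case $d=1$. It then expands $v$ by a coupling with a time-changed one-dimensional walk in an auxiliary environment, and expands $v'$ by a second coupling, between the biases $\lambda$ and $\lambda+\varepsilon$. Couillard~\cite{Cou} extended the criterion to dynamical conductances. Olzhabayev and Schmid~\cite{OS} proved that the speed is eventually increasing when $\Delta=0$, using further couplings and the stationary environment seen from a totally asymmetric walker. Theorem~\ref{thm:threshold}(1) recovers this result. Recently Yang and Wang~\cite{YW} gave a criterion for an arbitrary direction of the bias. They prove that the velocity is analytic in the law of the attempted direction, and they study its Taylor coefficients through finite-state approximations of the environment and resolvent expansions.

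We use no result from these papers, but several of the ideas below are theirs. Regenerating when all examined edges have been refreshed is due to~\cite{PSS}, and a version that does not depend on the path is due to Hermon and Sousi~\cite{HS}. Our construction with records is a variant of \cite[Definition 2.1]{YW}, which we run from the past in the manner of Propp and Wilson~\cite{PW}. Regularity of the speed is deduced from a series in the direction probabilities in \cite[Section 3]{AGSS} and, up to the boundary of the simplex, in \cite[Lemma 2.4]{YW}. The approximate speed in Proposition~\ref{pro:expansion}, with its effective refresh rate $\mu+p\delta$, appears in \cite[Section 4.2]{AGSS}. Our contributions are its derivation from the exact identity~\eqref{eq:identity}, and the control of the dependence on $p$ in Theorem~\ref{thm:threshold}.

\subsection{Overview of proof ideas}

We regard the speed as a function $V(\delta,b)$ of the probabilities $\delta$ of a sideways attempt and $b$ of a backward attempt. In the stationary regime each step is determined by a random number of preceding attempts. This number has all moments and is independent of the directions, so $V$ is smooth up to $(0,0)$. For the biased walk $\delta$ has order $e^{-\lambda}$ and $b$ has order $e^{-2\lambda}$. Hence only $\partial_\delta V(0,0)$ matters, and we may set $b=0$.

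Then $V=(1-\delta)q$, where $q$ is the stationary probability that the edge in front of the walker is open. A forward step exchanges an open edge for an unexplored one, which lowers $q$ at rate $(1-p)V$. Refreshes and sideways steps pull $q$ back towards $p$, at rates $\mu$ and $p\delta+\cO(\delta^2)$. These effects must cancel, so
\[
(1-p)V=(\mu+p\delta)(p-q)+\cO(\delta^2).
\]
Solving for $V$ gives the criterion. This one equation takes the place of the auxiliary walks, finite-state chains and resolvents mentioned above.

\subsection{Organisation}

Section~\ref{sec:regeneration} constructs the stationary walk, and Section~\ref{sec:speed} shows that the speed exists and is smooth. Theorem~\ref{thm:main} is proved in Section~\ref{sec:monotonicity}. Section~\ref{sec:threshold} is needed only for Theorem~\ref{thm:threshold}.

\subsection{An open problem}

Our constants involve moments of a regeneration time. These are exponentially large in $1/\mu$, so the resulting value of $\lambda_0$ is probably far from optimal for small $\mu$.

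\begin{question}
For fixed $d$, can $\lambda_0$ in Theorem~\ref{thm:threshold} be taken of order $\log(1/\mu)$ as $\mu\to0$?
\end{question}

\section{Regeneration and the stationary walk}\label{sec:regeneration}

For $\delta,b\ge0$ with $\delta+b\le1$, we consider the walk whose attempted directions have the law
\[
r(\e_1)=1-\delta-b,\qquad r(-\e_1)=b,\qquad r(\pm\e_i)=\frac{\delta}{2d-2}\quad(2\le i\le d).
\]
We call these three kinds of attempt \textbf{forward}, \textbf{backward} and \textbf{sideways}. The $\lambda$-biased walk corresponds to
\begin{equation}\label{eq:parameters}
\delta=\frac{2d-2}{Z_\lambda}=(2d-2)e^{-\lambda}+\cO(e^{-2\lambda}),\qquad b=\frac{e^{-\lambda}}{Z_\lambda}\le e^{-2\lambda}.
\end{equation}

Take independent random variables $S_n,L_n,B_n,U_n$, $n\in\Z$, where $S_n$ and $L_n$ are exponential with rates $1$ and $\mu$, $B_n$ is Bernoulli$(p)$, and $U_n$ has law $r$. Define $(T_n)_{n\in\Z}$ by $T_0=0$ and $T_{n+1}-T_n=S_n$. The \textbf{run from $m$} is the following process, in which the walker leaves temporary \textbf{records} on the edges. Initially there are no records. At time $T_n$, for $n\ge m$, the walker examines the adjacent edge in direction $U_n$.
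\begin{itemize}
\item The outcome $W_n\in\{0,1\}$ is the value recorded on this edge if there is one, and $W_n=B_n$ otherwise.
\item The walker records $W_n$ on the edge, replacing any older record, and moves by $W_nU_n$. The new record expires at time $T_n+L_n$.
\end{itemize}

\begin{lemma}\label{lem:law}
The walker in the run from $1$, started at the origin, has the law of $(X_t)_{t\ge0}$.
\end{lemma}

\begin{proof}
Condition on the times and directions, and prescribe outcomes $w_1,\dots,w_n$. This determines the edges examined by the first $n$ attempts. Let $j(i)$ be the last attempt before $i$ that examines the same edge as $i$. Put $\theta_i=e^{-\mu(T_i-T_{j(i)})}$, or $\theta_i=0$ if there is no such attempt. In both models the prescribed outcomes have probability
\[
\prod_{i=1}^n\Big(\theta_i\,\mathbf 1\{w_i=w_{j(i)}\}+(1-\theta_i)\,p^{w_i}(1-p)^{1-w_i}\Big).
\]
For dynamical percolation this holds because the edges are independent stationary Markov chains. For the run, the $i$-th factor is the probability of an event that depends only on $(L_{j(i)},B_i)$, and no variable is used for two values of $i$.
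\end{proof}

Call $n\in\Z$ a \textbf{regeneration index} if $T_j+L_j<T_n$ for all $j<n$, and let $-N$ be the largest regeneration index that is at most $0$. Note that $N$ is a function of $(S_j,L_j)_{j<0}$. It is therefore independent of $(B_j,U_j)_{j\in\Z}$, and its law depends only on $\mu$.

\begin{lemma}\label{lem:moments}
Each $n$ is a regeneration index with probability $e^{-1/\mu}$, and all moments of $N$ are finite.
\end{lemma}

\begin{proof}
By Poisson thinning, the number of $j<n$ with $T_j+L_j\ge T_n$ is Poisson with mean $\int_0^\infty e^{-\mu s}\,ds=1/\mu$. This proves the first claim. Now fix $k\geq1$. For $n=0,-k,\dots,-(k-1)k$, the events
\[
\{T_j+L_j<T_n\text{ for all }n-k\le j<n\}
\]
are independent and have probability at least $e^{-1/\mu}$. If $N\ge k^2$, then either they all fail, or $T_j+L_j\ge T_n$ for one of these $n$ and some $j<n-k$. Since $\P(T_j+L_j\ge T_n)=(1+\mu)^{-(n-j)}$, we get
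\[
\P(N\ge k^2)\le(1-e^{-1/\mu})^k+\frac k\mu(1+\mu)^{-k}.\qedhere
\]
\end{proof}

If $m$ is a regeneration index, then a run started earlier has no records just before $T_m$. From then on its steps, and its records as seen from the walker, agree with those of the run from~$m$. We may therefore define the \textbf{stationary walk}, in which attempt $n\in\Z$ is computed in the run from any regeneration index $m\le n$. From now on $W_n$ refers to this walk. It is a fixed function of $(S_{n+j},L_{n+j},B_{n+j},U_{n+j})_{j\le0}$, so the sequence of steps $(W_nU_n)_{n\in\Z}$ is stationary and ergodic.

\section{Existence and smoothness of the speed}\label{sec:speed}

\begin{proposition}\label{pro:LLN}
Almost surely $X_t/t\to V(\delta,b)\,\e_1$, where $V(\delta,b)=\E[W_0\,U_0\cdot\e_1]$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:moments} and ergodicity there is almost surely a positive regeneration index. So the run from $1$ and the stationary walk differ in finitely many steps. Since $T_n/n\to1$, Lemma~\ref{lem:law} and the ergodic theorem give $X_t/t\to\E[W_0U_0]$. The last $d-1$ coordinates of this vector vanish by symmetry.
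\end{proof}

\begin{lemma}\label{lem:smooth}
The function $V$ is smooth on the triangle $\{\delta,b\ge0,\ \delta+b\le1\}$, up to its boundary. For each $k$, its partial derivatives of order $k$ are bounded in absolute value by $2^kp\,\E[(N+1)^{k+1}]$.
\end{lemma}

\begin{proof}
On $\{N=n\}$, the only directions that influence $W_0U_0$ are $U_{-n},\dots,U_0$. Conditioning on them gives
\[
V(\delta,b)=\sum_{n\ge0}\P(N=n)\sum_{u_{-n},\dots,u_0}F_n(u_{-n},\dots,u_0)\prod_{j=-n}^0r(u_j),
\]
where the conditional mean $F_n$ does not depend on $(\delta,b)$. We have $|F_n|\le(n+1)p$, because $W_0=0$ unless one of $B_{-n},\dots,B_0$ equals $1$. Each $r(u)$ is affine in $(\delta,b)$, and
\[
\sum_ur(u)=1,\qquad\sum_u|\partial_\delta r(u)|=\sum_u|\partial_br(u)|=2 .
\]
By the product rule, a partial derivative of order $k$ of the inner sum is at most $(2n+2)^k(n+1)p$ in absolute value. By Lemma~\ref{lem:moments}, the series and all its termwise derivatives converge uniformly.
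\end{proof}

\section{Monotonicity of the speed}\label{sec:monotonicity}

The remaining ingredient of Theorem~\ref{thm:main} is an expansion of the speed in the absence of backward attempts.

\begin{proposition}\label{pro:expansion}
For $0\le\delta\le1/2$,
\[
V(\delta,0)=\frac{p}{h(\delta)}+\cO(\delta^2),\qquad\text{where}\quad h(\delta)=\frac1{1-\delta}+\frac{1-p}{\mu+p\delta}.
\]
\end{proposition}

We first deduce the theorem, and prove the proposition in Section~\ref{sec:front}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $h(0)=(1-p+\mu)/\mu$ and $h'(0)=\Delta/\mu^2$, so Proposition~\ref{pro:expansion} gives
\[
\partial_\delta V(0,0)=-\frac{p\,h'(0)}{h(0)^2}=-\frac{p\,\Delta}{(1-p+\mu)^2}.
\]
Let $\delta,b$ be as in~\eqref{eq:parameters}, and put $\gamma=(e^\lambda-e^{-\lambda})/Z_\lambda=1+\cO(e^{-\lambda})$. Then $v(\lambda)=V(\delta,b)$ is smooth, and by the chain rule
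\begin{equation}\label{eq:chain}
v'(\lambda)=-\gamma\,\delta\,\partial_\delta V(\delta,b)-(1+\gamma)\,b\,\partial_bV(\delta,b).
\end{equation}
Lemma~\ref{lem:smooth} shows that $\partial_\delta V(\delta,b)=\partial_\delta V(0,0)+\cO(pe^{-\lambda})$ and $\partial_bV(\delta,b)=\cO(p)$. Together with~\eqref{eq:parameters}, this proves~\eqref{eq:main}.
\end{proof}

\subsection{The records seen from the walker}

Consider the stationary walk just before attempt $0$, in coordinates centred at the walker. Let $\omega(x,x')$ be the value recorded on the edge $\{x,x'\}$, and set $\omega(x,x')=p$ if there is no record. The variables with negative index determine $\omega$. Given these variables and $U_0=u$, attempt $0$ succeeds with probability $\omega(0,u)$.

For a function $Y$ of $\omega$, we write $Y^+$ for the same function of the records just after attempt~$0$, centred at the new position of the walker.

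\begin{lemma}\label{lem:balance}
Let $A$ be a set of $k$ edges and let $Y=\prod_{f\in A}(\omega(f)-p)$. Then $\E[Y^+]=(1+k\mu)\,\E[Y]$.
\end{lemma}

\begin{proof}
The $\sigma$-field $\cF$ generated by $T_j$, $B_j$, $U_j$ and $\min(T_j+L_j,0)$, $j\le0$, determines the records present just after attempt $0$. By lack of memory, given $\cF$ their expiry times are independent exponentials of rate $\mu$, independent of $T_1$. So any $k$ of them all survive until $T_1$ with probability $1/(1+k\mu)$. The value of the product just before attempt $1$ is $Y^+$ if no record in $A$ has expired, and $0$ otherwise. Since $Y^+=0$ unless all $k$ edges carry records, this value has mean $\E[Y^+]/(1+k\mu)$. By stationarity it also has mean $\E[Y]$.
\end{proof}

\subsection{The edge in front of the walker}\label{sec:front}

Let $b=0$. The first coordinate of the walker never decreases, so
\begin{equation}\label{eq:fresh}
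\omega(x,x')=p\qquad\text{if }x\cdot\e_1\ge1\text{ and }x'\cdot\e_1\ge1 .
\end{equation}
We need the values of $\omega$ on three edges,
\[
\xi=\omega(0,\e_1),\qquad\zeta=\omega(0,\e_2),\qquad\hat\xi=\omega(\e_2,\e_2+\e_1).
\]
Let $G$ be the event that $U_j=\e_1$ for all $-N\le j<0$. On $G$ all records lie on the line $\Z\e_1$. Since $N$ is independent of the directions, we have
\begin{equation}\label{eq:G}
\zeta=\hat\xi=p\ \text{ on }G,\qquad\P(G^c)\le\delta\,\E[N].
\end{equation}

\begin{proof}[Proof of Proposition~\ref{pro:expansion}]
Put $q=\E[\xi]$, so that $V(\delta,0)=(1-\delta)q$. Lemma~\ref{lem:balance} with $Y=\xi-p$ says that $\E[\xi^+-\xi]=\mu(q-p)$. We compute the left-hand side according to the direction $U_0$.

A forward attempt succeeds with probability $\xi$, and then $\xi^+=p$ by~\eqref{eq:fresh}. If it fails, then $\xi^+=0$. So the mean change of $\xi$ is $-(1-p)q$.

An attempt in direction $\e_2$ succeeds with probability $\zeta$, and then $\xi^+=\hat\xi$. If it fails, then $\xi^+=\xi$. So the mean change is $\E[\zeta(\hat\xi-\xi)]=p(p-q)+R$, where
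\begin{equation}\label{eq:R}
R=\E\big[\zeta(\hat\xi-p)\big]-\E\big[(\xi-p)(\zeta-p)\big].
\end{equation}
By symmetry, every sideways direction gives the same mean change. Altogether,
\[
\mu(q-p)=-(1-\delta)(1-p)q+\delta p(p-q)+\delta R .
\]
Substituting $q=V(\delta,0)/(1-\delta)$ and dividing by $\mu+p\delta$, we obtain the exact identity
\begin{equation}\label{eq:identity}
h(\delta)\,V(\delta,0)=p+\frac{\delta R}{\mu+p\delta}.
\end{equation}
Finally, $h\ge1$, and $R=\cO(\delta)$ by~\eqref{eq:G}.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Dependence of the threshold on $p$}\label{sec:threshold}

When $\Delta$ is small, we need the signs of the two terms neglected so far. These are the effect of backward attempts and the remainder $R$.

\begin{lemma}\label{lem:signs}
We have $\partial_bV(0,0)\le0$, and $V(\delta,0)\le p/h(\delta)+C\delta^3$ for $0\le\delta\le1/2$.
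\end{lemma}

\begin{proof}
Let the walks with parameters $(0,b)$ and $(0,0)$ use the same dynamical percolation and the same attempt times. Both stay on $\Z\e_1$, and the first cannot overtake the second. Hence $V(0,b)\le V(0,0)$, which proves the first claim.

Now let $b=0$. By~\eqref{eq:identity} it suffices to show that $R\le C\delta^2$. An edge leading forward from the current hyperplane of the walker cannot have been found open, since the walker would have crossed it. So $\xi,\hat\xi\le p$. With $y=\xi-p$ and $z=\zeta-p$, equation~\eqref{eq:R} gives $R\le-\E[yz]$. We bound $\E[yz]$ from below by applying Lemma~\ref{lem:balance} to $z$ and to $yz$.

After a successful forward attempt $z^+=0$, by~\eqref{eq:fresh}. After a failed one, $z^+=z$ and $y^+=-p$. Thus forward attempts contribute $M$ to $\E[z^+]$ and $-pM$ to $\E[y^+z^+]$, where by~\eqref{eq:G}
\begin{equation}\label{eq:M}
M=(1-\delta)\,\E[(1-\xi)z]=(1-p)\,\E[z]-\E[yz]+\cO(\delta^2).
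\end{equation}
Sideways attempts on $G^c$ contribute $\cO(\delta^2)$ to both expectations. On $G$, a sideways attempt gives $z^+=0$ except in two cases:
\begin{itemize}
\item $U_0=\e_2$ and the attempt fails, so that $z^+=-p$ and $y^+=y\le0$;
\item $U_0=-\e_2$ and the attempt succeeds, so that $z^+=1-p$ and $y^+=0$.
\end{itemize}
The probabilities of these cases are in the ratio $(1-p):p$, so their contributions to $\E[z^+]$ cancel. In both cases $y^+z^+\ge0$. Lemma~\ref{lem:balance} therefore yields
\[
(1+\mu)\,\E[z]=M+\cO(\delta^2),\qquad(1+2\mu)\,\E[yz]\ge-pM-C\delta^2 .
\]
The first relation and~\eqref{eq:M} give $M=-\frac{1+\mu}{p+\mu}\E[yz]+\cO(\delta^2)$. The second then becomes
\[
\Big(1+2\mu-\frac{p+p\mu}{p+\mu}\Big)\E[yz]\ge-C\delta^2 .
\]
The factor in brackets is at least $2\mu$, and so $R\le-\E[yz]\le C\delta^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
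Part (2) follows from~\eqref{eq:main}. Inside the brackets there, the main term is at most $-2|\Delta|/(1+\mu)^2$, while the error is at most $Ce^{-\lambda_0}|\Delta|$.

For (1) and (3), consider $D(\delta)=V(\delta,0)-p/h(\delta)$ on $[0,1/2]$. Proposition~\ref{pro:expansion} gives $D(0)=D'(0)=0$, and Lemma~\ref{lem:signs} gives $D''(0)\le0$. By Lemma~\ref{lem:smooth} and the formula for $h$ we have $|D'''|\le Cp$. Hence $D'(\delta)\le Cp\delta^2$. Using Lemma~\ref{lem:smooth} again, together with $\partial_bV(0,0)\le0$, we get
\[
\partial_\delta V(\delta,b)\le-\frac{p\,h'(\delta)}{h(\delta)^2}+Cp(\delta^2+b),\qquad\partial_bV(\delta,b)\le Cp(\delta+b).
\]
Now let $\delta,b$ be as in~\eqref{eq:parameters}. Take $\lambda_0$ so large that $e^{-\lambda}\le\delta\le1/2$ and $\gamma\ge1/2$ for all $\lambda\ge\lambda_0$. For such $\lambda$, equation~\eqref{eq:chain} yields
\[
v'(\lambda)\ge p\left(\frac{\gamma\,\delta\,h'(\delta)}{h(\delta)^2}-Ce^{-3\lambda}\right).
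\]
On $[0,1/2]$ we have $h\le2+1/\mu$ and $h''\ge2$, so $h'(\delta)\ge\Delta/\mu^2+2\delta$. In both (1) and (3) the assumptions imply $\Delta/\mu^2\ge-e^{-\lambda}$, and hence $h'(\delta)\ge e^{-\lambda}$. We conclude that
\[
v'(\lambda)\ge p\,e^{-2\lambda}\left(\frac1{2(2+1/\mu)^2}-Ce^{-\lambda}\right),
\]
which is positive once $\lambda_0$ is large enough in terms of $\mu$ and $d$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{AGSS}
S.~Andres, N.~Gantert, D.~Schmid and P.~Sousi.
Biased random walk on dynamical percolation.
\emph{Ann. Probab.} \textbf{52} (2024), 2051--2078. arXiv:2301.05208.

\bibitem{Cou}
E.~Couillard.
The speed of biased random walks among dynamical random conductances.
Preprint, arXiv:2508.13664.

\bibitem{HS}
J.~Hermon and P.~Sousi.
A comparison principle for random walk on dynamical percolation.
\emph{Ann. Probab.} \textbf{48} (2020), 2952--2987.

\bibitem{OS}
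A.~Olzhabayev and D.~Schmid.
Biased random walk on the critical curve of dynamical percolation.
Preprint, arXiv:2502.08568.

\bibitem{PSS}
Y.~Peres, A.~Stauffer and J.~E.~Steif.
Random walks on dynamical percolation: mixing times, mean squared displacement and hitting times.
\emph{Probab. Theory Related Fields} \textbf{162} (2015), 487--530.

\bibitem{PW}
J.~G.~Propp and D.~B.~Wilson.
Exact sampling with coupled Markov chains and applications to statistical mechanics.
\emph{Random Structures Algorithms} \textbf{9} (1996), 223--252.

\bibitem{YW}
J.~Yang and X.~Wang.
Eventual monotonicity of the speed of random walks with nonaxial bias on dynamical percolation.
Preprint, arXiv:2612.44321.

\end{thebibliography}

\end{document}
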